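\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\umod}{\operatorname{\underline{mod}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bS}{\mathbb{S}}
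\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\wB}{\widehat{B}}
\newcommand{\sh}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Self-injective algebras with a finite stable slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a self-injective algebra over an arbitrary field has a hereditary stable slice if and only if it has a stable slice with at most as many vertices as there are simple modules, and we describe these algebras up to isomorphism. More generally, the stable Auslander--Reiten quiver has a component with finitely many $\tau$-orbits exactly when the algebra is a filtered deformation of an orbit algebra of a tilted algebra.
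\end{abstract}

\maketitle

\section{Introduction and the main results}

Throughout, $K$ is an arbitrary field. Algebras are basic, indecomposable and finite-dimensional over $K$, and modules are finite-dimensional right modules. For an algebra $A$ we write $\mod A$ for its module category, $\rad_A$ for the radical of this category, $\Gamma_A$ for the Auslander--Reiten quiver, $\tau$ for the translation, and $D=\Hom_K(-,K)$. If $A$ is self-injective, then $\Gamma_A^s$ is the stable part of $\Gamma_A$, $\Omega$ is the syzygy functor and $\nu$ is the Nakayama functor. Self-injective algebras $A$ and $A'$ are \emph{socle equivalent} if $A/\soc A\cong A'/\soc A'$. We say that $A$ \emph{splits over its radical} if $A\to A/\rad A$ has a section which is a homomorphism of $K$-algebras.

Many self-injective algebras are socle equivalent to orbit algebras $\wB/G$ of the repetitive category of a tilted algebra $B$. Over an algebraically closed field this holds for all non-simple ones which are representation-finite or domestic; see the survey \cite{SY13}. Over an arbitrary field, Skowro\'nski and Yamagata have given a series of criteria which recognize such algebras from a part of $\Gamma_A$. They use generalized standard subquivers in \cite{SY1,SY3}, double $\tau$-rigid slices in \cite{SY10}, and hereditary slices in \cite{SY12}. Each criterion assumes that certain homomorphisms vanish. Our aim is to replace these assumptions by a count of vertices, and then to remove the count as well.

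A full valued subquiver $\Delta$ of $\Gamma_A^s$ is a \emph{stable slice} if it satisfies the following conditions.
\begin{enumerate}
\item $\Delta$ is connected and acyclic.
\item If $V\to U$ is an arrow of $\Gamma_A^s$ with $U\in\Delta$, then $V\in\Delta$ or $\tau^{-1}V\in\Delta$.
\item If $U\to V$ is an arrow of $\Gamma_A^s$ with $U\in\Delta$, then $V\in\Delta$ or $\tau V\in\Delta$.
\item $\Delta$ contains no path $\tau V\to U\to V$.
\end{enumerate}
Condition (4) makes the alternatives in (2) and (3) exclusive, as for the cuts of Liu \cite{L}. It is not listed in \cite{SY12}, but the slices in the main theorem of that paper satisfy it, by \cite[Lemmas 3.1 and 3.2]{SY12}. A finite stable slice $\Delta$ is \emph{hereditary} if the direct sum of its modules has a hereditary endomorphism algebra with valued quiver $\Delta^{\op}$. It is \emph{almost right regular} if every radical of an indecomposable projective module which lies on $\Delta$ is a sink of $\Delta$.

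The main theorem of \cite{SY12} says that statement (iii) below is equivalent to the existence of a stable slice which is both hereditary and almost right regular. It also gives an isomorphism in (iii) when $K$ is algebraically closed. We prove the following stronger result.

\begin{theorem}\label{th:main}
Let $A$ be a self-injective algebra over a field $K$, with $s$ isomorphism classes of simple modules. The following statements are equivalent.
\begin{enumerate}[\upshape (i)]
\item $\Gamma_A$ has a hereditary stable slice.
\item $\Gamma_A$ has a stable slice with at most $s$ vertices.
\item $A$ is socle equivalent to $\wB/(\varphi\nu_{\wB})$ for a tilted algebra $B$ and a positive automorphism $\varphi$ of $\wB$.
\item For some tilted algebra $B$, either $A\cong\wB/(\varphi\nu_{\wB})$ with $\varphi$ strictly positive, or $A$ is a Hochschild extension of $B$ by a twisted dual $D(B)_\sigma$, where $\sigma$ is an automorphism of $B$.
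\end{enumerate}
Moreover, such an algebra is isomorphic to an orbit algebra as in {\upshape(iii)} if and only if it splits over its radical. This holds for all such algebras over $K$ if and only if $K$ is perfect.
\end{theorem}

The bound in (ii) is optimal, even if all admissible groups are allowed in (iii). Over every imperfect field there are algebras with a stable slice of $s+1$ vertices which are not socle equivalent to any $\wB/G$ with $B$ tilted (Examples \ref{ex:1} and \ref{ex:2}). For larger slices one therefore needs deformations which are not confined to the socle.

A \emph{filtration} of $A$ is a chain of ideals $A=J_0\supseteq J_1\supseteq\dots\supseteq J_m=0$ with $J_iJ_k\subseteq J_{i+k}$. The \emph{covering category} of the associated graded algebra $\gr A$ is a skeleton of the category of indecomposable graded projective $\gr A$-modules. We call $A$ a \emph{filtered deformation of an orbit algebra of $B$} if, for some filtration, $\gr A$ is indecomposable and its covering category has a connected component isomorphic to $\wB$. Then $\gr A\cong\wB/G$, where $G$ consists of the degree shifts preserving that component.

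\begin{theorem}\label{th:general}
Let $A$ be a self-injective algebra over a field $K$, with $s$ isomorphism classes of simple modules. The following statements are equivalent.
\begin{enumerate}[\upshape (i)]
\item $\Gamma_A^s$ has a component with finitely many $\tau$-orbits.
\item $A$ is a filtered deformation of an orbit algebra of a tilted algebra $B$.
\end{enumerate}
Moreover, suppose that $A$ is representation-infinite and the component has $n>s$ orbits. Then $n=2s$, and one may take the filtration by the powers of an ideal $J$ with $J^3=0$, and
\[
B=\begin{bmatrix}A/J&J/J^2\\0&A/J\end{bmatrix}.
\]
\end{theorem}

Statement (i) holds whenever $\Gamma_A$ has a finite stable slice, and for every non-simple representation-finite self-injective algebra. We do not classify the deformations which occur when $n>s$.

The proofs use the theorem of \cite{SY12} and the theory of deforming ideals behind it. A dichotomy like that in Theorem \ref{th:main}(iv) appears, for double $\tau$-rigid slices, in \cite[Theorem 1]{SY10}. In finite type we combine a theorem of Igusa and Todorov with arguments in the spirit of \cite{BLR,HW}. In infinite type the main step is Proposition \ref{prop:key}, which computes the infinite radical of the stable category along the component. It does not require a lifting of the residue division algebras, which need not exist over an imperfect field.

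\section{Orbit algebras of repetitive categories}

Let $e_1,\dots,e_n$ be a complete set of primitive orthogonal idempotents of an algebra $B$. The repetitive category $\wB$ of \cite{HW} has objects $e_{m,i}$, where $m\in\bZ$ is called the \emph{level}. The space $\wB(e_{m,i},e_{m',j})$ is $e_jBe_i$ if $m'=m$, is $D(e_iBe_j)$ if $m'=m+1$, and is zero otherwise. The Nakayama automorphism is given by $\nu_{\wB}(e_{m,i})=e_{m+1,i}$. An automorphism of $\wB$ is \emph{positive} if it lowers no level, \emph{rigid} if it preserves all levels, and \emph{strictly positive} if it is positive and not rigid. A group $G$ of automorphisms is \emph{admissible} if it acts freely on the objects with finitely many orbits; then $\wB/G$ denotes the orbit algebra \cite{G}. If $B$ is tilted from a hereditary algebra $H$, then $\umod\wB\simeq D^b(\mod H)$ by \cite{Ha}.

We write $l_A$ and $r_A$ for left and right annihilators. A \emph{residual identity} of $A/I$ is the sum $e$ of those members of a complete set of primitive orthogonal idempotents of $A$ which lie outside $I$.

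\begin{theorem}[Skowro\'nski--Yamagata]\label{th:SY}
Let $A$ be self-injective, $I$ an ideal, $B=A/I$, and $e$ a residual identity of $B$.
\begin{enumerate}[\upshape (i)]
\item Suppose that $r_A(I)=eI$ and the quiver of $B$ is acyclic. Then $A$ is socle equivalent to an algebra $\wB/(\varphi\nu_{\wB})$, with $\varphi$ positive, which has the same Nakayama permutation as $A$. If this permutation has no fixed point, or if $eAe\to eAe/eIe$ has an algebra section, then $A$ is isomorphic to an algebra $\wB/(\varphi\nu_{\wB})$ with $\varphi$ positive.
\item If $I$ is the annihilator of a hereditary almost right regular stable slice with $n$ vertices, then $B$ is tilted, has $n$ simple modules, and $r_A(I)=eI$.
\end{enumerate}
\end{theorem}

For (i) see \cite[Theorem 4.1]{SY1}, \cite[Theorems 3.8 and 4.1]{SY3} and \cite[Proposition 3.2]{SY5}; these results are collected in \cite[Section 3]{SY13}. Part (ii) is \cite[Lemma 3.7, Propositions 3.5 and 3.10]{SY12}.

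\begin{theorem}[Igusa--Todorov \cite{IT1,IT2}]\label{th:IT}
Let $A$ be an algebra.
\begin{enumerate}[\upshape (i)]
\item An almost split sequence $0\to X\to Y\to Z\to0$ induces exact sequences
\[
0\to\rad_A^{i-1}(-,X)\to\rad_A^{i}(-,Y)\to\rad_A^{i+1}(-,Z)\to0\qquad(i\ge1),
\]
and dually for the covariant functors.
\item If $A$ is representation-finite, the graded algebra associated with the radical filtration of its Auslander algebra is again an Auslander algebra, with the same valued Auslander--Reiten quiver.
\end{enumerate}
\end{theorem}

The next observation is standard; compare \cite{HW}.

\begin{lemma}\label{lem:rep}
Let $\cA$ be a self-injective locally bounded category with Nakayama automorphism $\nu$. Let $\cB$ be a finite set of objects whose translates $\nu^i\cB$, $i\in\bZ$, partition the objects, and assume that $\cA(\nu^i\cB,\cB)=0$ for $i>0$. Then $\cA\cong\wB$, where $B$ is the algebra of the full subcategory $\cB$.
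\end{lemma}

\begin{proof}
For $x,y\in\cB$ we have natural isomorphisms $\cA(x,\nu^iy)\cong D\cA(\nu^iy,\nu x)$. This space vanishes for $i\ge2$ and is $D\cA(y,x)$ for $i=1$. By naturality, composition agrees with that of $\wB$.
\end{proof}

A \emph{section} of a translation quiver $\bZ\Sigma$ is a subquiver satisfying (1)--(4) which meets each $\tau$-orbit once. Sections are ordered by comparing their positions in each orbit. Arrows point to the right, so $\tau\Theta<\Theta$.

\begin{lemma}\label{lem:section}
Let $A$ be self-injective and representation-infinite. A component of $\Gamma_A^s$ contains a finite stable slice if and only if it has finitely many $\tau$-orbits. In this case it is of the form $\bZ\Sigma$ with $\Sigma$ finite and acyclic, and its finite stable slices are its sections.
\end{lemma}

\begin{proof}
By (2) and (3), a stable slice meets every orbit of its component. A component with finitely many orbits is not periodic, since otherwise $\Gamma_A$ would have a finite component. Hence it is $\bZ\Sigma$ with $\Sigma$ acyclic \cite{Z}. By (2)--(4), each vertex of a finite stable slice $\Delta$ has exactly one neighbour in $\Delta$ in each adjacent orbit. It follows that the neighbours in $\Delta$ of a vertex which is leftmost in its orbit are again leftmost. Since $\Delta$ is connected, it is a section.
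\end{proof}

\section{Algebras of finite representation type}

In this section $A$ is self-injective, non-simple and representation-finite, with $s$ simple modules. By the Riedtmann--Todorov theorem \cite[Section IV.15]{SY9}, $\Gamma_A^s$ is a quotient of $\bZ\Sigma$ for a valued Dynkin quiver $\Sigma$. Let $n$ be the number of vertices of $\Sigma$.

Filter $A=\End_A(A)$ by the ideals $\rad_A^i(A,A)$. By Theorem \ref{th:IT}(ii), $\gr A$ is self-injective and has the same valued Auslander--Reiten quiver as $A$. Its indecomposable modules are the graded modules $\gr\Hom_A(A,X)$ with $X$ indecomposable, and the homomorphisms between them are given by $\gr\Hom_A(X,X')$.

Let $\cA$ be a connected component of the covering category of $\gr A$, and let $G=(g)$ be the infinite cyclic group of shifts preserving it. Then $\Gamma_{\cA}\to\Gamma_A$ is a Galois covering with group $G$. For $\cA$-modules $N,N'$ lying over $X,X'$ we have
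\begin{equation}\label{eq:cover}
\gr\Hom_A(X,X')\cong\bigoplus_{i\in\bZ}\Hom_{\cA}(N,g^iN').
\end{equation}

The degree shift defines a height function $\eta$ on $\Gamma_{\cA}$ which increases by one along each arrow. A height-preserving automorphism of $\bZ\Sigma$ acts on a finite oriented tree, and so fixes a vertex. Hence the stable part of $\Gamma_{\cA}$ is $\bZ\Sigma$ itself. The automorphisms $g$ and $\nu$ change all heights by constants $\eta(g)$ and $\eta(\nu)$. We have $\eta(\nu)>0$, and we choose $g$ with $\eta(g)>0$.

Let $\Theta$ be a section of $\bZ\Sigma$, and $N$ the direct sum of its modules. We place a projective module $P$ to the left of $\Theta$ if $\rad P$ is strictly to the left of $\Theta$, and to the right otherwise. Nonzero homomorphisms never go backwards with respect to the three classes ``left, on, right''. Every homomorphism from the left of $\Theta$ to the right of $\Theta$ factors through $\add N$. In particular, the almost split sequences ending on $\Theta$ show that $\End(N)$ is hereditary with valued quiver $\Theta^{\op}$.

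Let $\cB(\Theta)$ be the set of indecomposable projective modules $P$ such that $P$ is to the left and $\nu P$ is to the right of $\Theta$.

\begin{lemma}\label{lem:dynkin}
The following statements hold.
\begin{enumerate}[\upshape (i)]
\item $\cB(\Theta)$ is the support of $N$.
\item $\cA\cong\wB$, where the algebra $B$ of $\cB(\Theta)$ is tilted and has $n$ simple modules.
\item $s\,\eta(\nu)=n\,\eta(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\Hom(P,N)\ne0$, then $\Hom(N,\nu P)\neq0$, so $P\in\cB(\Theta)$. Conversely, for $P\in\cB(\Theta)$ a nonzero map $P\to\nu P$ factors through $\add N$.

(ii) Since $\Hom(P,\nu P)\ne0$ and $\eta(\nu)>0$, each $\nu$-orbit of projective modules crosses $\Theta$ exactly once. Thus Lemma \ref{lem:rep} applies.

Let $X$ be an indecomposable $B$-module with $\Hom(X,N)\ne0$. Then $\tau_{\cA}X$ is zero or lies to the left of $\Theta$. As $\tau_BX$ is a submodule of $\tau_{\cA}X$, we get $\Hom(N,\tau_BX)=0$. By \cite[Theorem 1]{JMS}, an algebra having a sincere module with this property is tilted. The stable Auslander--Reiten quiver of $\wB$ is $\bZ\Sigma$, so Happel's equivalence shows that $B$ has $n$ simple modules.

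(iii) The projective modules form $s$ orbits under $g$ and $n$ orbits under $\nu$. Both sides therefore count those with height in $[0,\eta(g)\eta(\nu))$.
\end{proof}

\begin{proposition}\label{prop:finite}
The following statements hold.
\begin{enumerate}[\upshape (i)]
\item Every stable slice of $\Gamma_A$ has $n$ vertices.
\item If there is a hereditary stable slice, then $n\le s$.
\item If $n\le s$, there is a hereditary almost right regular stable slice.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\Theta$ be a connected component of the preimage of a stable slice $\Delta$. By (2)--(4), $\Theta$ covers the tree underlying $\Sigma$, so it is a section. Its stabilizer in $G$ is trivial. Hence $\Theta\cong\Delta$, and the translates $g^i\Theta$ are pairwise disjoint.

(ii) Let $\Delta$ be hereditary, and let $M$ be the sum of its modules. The hereditary algebras $\End_A(M)$ and $\End(N)$ have the same valued quiver and the same residue division algebras, hence the same dimension. By \eqref{eq:cover}, $\Hom(N,g^iN)=0$ for $i\ne0$.

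Disjoint sections are comparable, so $\Theta<g^i\Theta$ for $i>0$. Suppose that $P\in\cB(\Theta)\cap\cB(g^i\Theta)$. A nonzero map $P\to\nu P$ then factors first through $\add N$ and next through $\add g^iN$, which is impossible. Thus the $n$ members of $\cB(\Theta)$ lie in distinct $G$-orbits.

(iii) The vertices of $\bZ\Sigma$ of heights $j$ and $j+1$ form a section $\Sigma_j$. Replace each vertex of height $j$ which is the radical of a projective module by its inverse translate. We obtain a section $\Theta_j$ with $\Sigma_j\le\Theta_j\le\Sigma_{j+1}$.

Two radicals are never adjacent, since after applying $\Omega^{-1}$ we would get a nonzero non-isomorphism between simple modules. Hence every radical on $\Theta_j$ is a sink. The construction also gives $g\Theta_j=\Theta_{j+\eta(g)}$ and $\nu\Theta_j=\Theta_{j+\eta(\nu)}$.

Put $\Theta=\Theta_0$. By Lemma \ref{lem:dynkin}(iii) we have $\eta(g)\ge\eta(\nu)$, so $\nu\Theta\le g^i\Theta$ for $i>0$. If $P\in\cB(\Theta)$, then $\nu P$ lies to the left of $\nu\Theta$, and hence $P\notin\cB(g^i\Theta)$. Thus the modules $g^iN$ have pairwise disjoint supports.

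Consequently $\Theta$ maps isomorphically onto an almost right regular stable slice $\Delta$, and $\gr\End_A(M)\cong\End(N)$ by \eqref{eq:cover}. The latter algebra is hereditary and generated in degrees $0$ and $1$. So the filtration of $\End_A(M)$ is its radical filtration, and $\End_A(M)$ is hereditary with valued quiver $\Delta^{\op}$.
\end{proof}

\section{The infinite radical of the stable category}

In this section and the next, $A$ is self-injective and representation-infinite, and $\cC\cong\bZ\Delta$ is a component of $\Gamma_A^s$ with $n<\infty$ orbits. Let $M$ be the sum of the modules on the section $\Delta$. Put $M_j=\tau^{-j}M$, and let $\cD_j$ be the set of successors of $\tau^{-j}\Delta$, including this section.

We choose $\Delta$ so far to the right that $\cD=\cD_0$ contains no radical of a projective module. Almost split sequences starting in $\cD$ then have all their terms in $\cD$. Hence, for $j\geq0$, the module $M_j$ generates every module in $\cD_j$. Moreover, for $X\in\cD$ and all large $i$, the module $X$ is cogenerated by $M_i$, and every map in $\rad_A^\infty(X,-)$ factors through $\add M_i$.

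Let $\cT=\umod A$, with suspension $[1]=\Omega^{-1}$ and Serre functor $\bS=\tau[1]$. We shall often use that a nonzero monomorphism or epimorphism between modules without projective summands is nonzero in $\cT$. Let $\cP$ be the additive closure of the components $\cC[k]$, $k\in\bZ$. We write $X\le Y$ if there is a path, possibly trivial, from $X$ to $Y$ in $\Gamma_A^s$.

Let $\fr$ be the infinite radical of $\cT$. Put $\oT=\cT/\fr$ and $h(X,Y)=\dim\oT(X,Y)$. For indecomposable objects, $\oT(X,Y)\ne0$ implies $X\le Y$. Let $\ft(X,Y)$ be the orthogonal complement of $\fr(Y,\bS X)$ under the Serre pairing. Since the pairing is nondegenerate, $\ft$ is both the left and the right annihilator of the ideal $\fr$. Thus
\begin{equation}\label{eq:t}
\ft\,\fr=0=\fr\,\ft,\qquad \ft(X,Y)\cong D\oT(Y,\bS X).
\end{equation}

\begin{lemma}\label{lem:mesh}
Let $\tau Z\to E\to Z\to\bS Z$ be an almost split triangle in $\cP$, and let $X\in\cP$.
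\begin{enumerate}[\upshape (i)]
\item The sequence $0\to\oT(X,\tau Z)\to\oT(X,E)\to\rad\oT(X,Z)\to0$ is exact, and so is its dual for $\oT(-,X)$.
\item The map $\ft(X,E)\to\ft(X,Z)$ is surjective, and $\ft\subseteq\fr$ on $\cP$.
\item For $\fu=\fr/\ft$, the functors $\fu(X,-)$ and $\fu(-,X)$ send $\tau Z\to E\to Z$ to short exact sequences. Moreover $\fu(X,Y)\cong D\fu(Y,\bS X)$ on $\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $X$ is indecomposable and lies in the component of $Z$. After applying powers of $[1]$ and $\tau$, we may assume that $X,\tau Z\in\cD$. On $\cD$ we have $\oT=\Hom_A/\rad_A^\infty$. The claim then follows from Theorem \ref{th:IT}(i) for large $i$.

(ii) By \eqref{eq:t} and (i), the sequence $\ft(X,\tau Z)\to\ft(X,E)\to\ft(X,Z)\to0$ is exact. Iterating the surjection puts $\ft(X,Z)$ in every power of the radical.

(iii) By (i), the sequence $\fr(X,\tau Z)\to\fr(X,E)\to\fr(X,Z)\to0$ is exact. The kernel of its first map consists of morphisms which factor through $Z[-1]\to\tau Z$, and these lie in $\ft$. Comparison with the sequence for $\ft$ gives the claim for $\fu(X,-)$. The duality follows from the definition of $\ft$, and it gives the claim for $\fu(-,X)$.
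\end{proof}

By (iii), a morphism between two functors of the form $\fu(X,-)$, or two of the form $\fu(-,X)$, which vanishes on a section vanishes on the whole component.

\begin{lemma}\label{lem:H}
Let $L$ be the sum of the modules on a section $\Theta$ of $\cC$. Then $H=\oT(L,L)$ is hereditary with valued quiver $\Theta^{\op}$. The functor $\oT(L,-)$ identifies the successors of $\Theta$ in $\oT$ with the indecomposable postprojective $H$-modules. In particular, $\Delta$ is not Dynkin, and the dimensions of $M_j$ and of its indecomposable summands tend to infinity with $j$.
\end{lemma}

\begin{proof}
Since $\oT(L,\tau L)=0$, Lemma \ref{lem:mesh}(i) shows that the radical of each indecomposable projective $H$-module is projective, with the multiplicities given by $\Theta$. It also shows that $\oT(L,-)$ sends the meshes to the right of $\Theta$ to short exact sequences. Induction along these meshes and the five lemma give full faithfulness.

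The images are therefore indecomposable. Their dimension vectors satisfy the recursion defining the postprojective component of $H$, and postprojective modules are determined among the indecomposable modules by their dimension vectors. The recursion never stops, so $H$ is representation-infinite. Then $h(L,\tau^{-j}X)\to\infty$ for each $X\in\cC$, which gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:key}
We have $\fr=\ft$ on $\cP$. In particular, for indecomposable $X,Y\in\cP$, we have $\fr(X,Y)=0$ unless $Y\le\bS X$.
\end{proposition}

\begin{proof}
Suppose that $\fu(X,Y)\ne0$ with $X\in\cC$ and $Y\in\cC'=\cC[k]$.

(1) \emph{Assume that $\Delta$ is wild.} The argument is a numerical form of Kerner's lemma on maps between translates of regular modules \cite{K}. For $x,y\in\Delta$, let $d_{xy}$ be the number of summands from the orbit of $y$ in the middle term of the mesh ending at $x$. By the Perron--Frobenius theorem there are numbers $p_x>0$ and $\lambda>2$ with $\sum_xp_xd_{xy}=\lambda p_y$.

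Let $M'$ be the sum of the modules on a section through $Y$, and fix $j\geq2$. Composing left almost split maps, we embed $\fu(-,Y)$ in a sum of copies of $U=\fu(-,\tau^{-j}M')$. So there is a morphism $\fu(-,Y)\to U$ whose image $V$ is nonzero on $\cC$. Then $V(M_i)\neq0$ for all $i$. Define a subfunctor $W$ of $U$ by
\[
W(Z)=\{v\in U(Z): vf\in V(M)\text{ for all }f\colon M\to Z\}.
\]
We have $V\subseteq W$ and $W(M)=V(M)$.

If $Z\in\cD_1$, every map $M\to Z$ factors through the middle term $E$ of the mesh ending at $Z$. Hence $0\to W(Z)\to W(E)\to W(\tau Z)$ is exact, and
\[
\dim W(E)\le\dim W(Z)+\dim W(\tau Z).
\]
Put $w_i=\sum_xp_x\dim W(\tau^{-i}x)$. Adding these inequalities for $Z=\tau^{-i}x$, $1\le i\le j$, with weights $p_x$, we obtain
\[
(\lambda-2)(w_1+\dots+w_{j-1})\le w_0+w_j .
\]
Now $W(M)$ is a quotient of $\fu(M,Y)$, and $W(M_j)\subseteq U(M_j)\cong\fu(M,M')$. So the right side is bounded independently of $j$. But $w_i\ge\min_xp_x$ for all $i$, which is a contradiction for large $j$.

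(2) \emph{Assume that $\Delta$ is Euclidean.} A nonnegative additive function on $\bZ\Delta$ is bounded, because it is affine along arithmetic progressions of a suitable step in each orbit \cite{DR}. Also $\ft(T,Z)=0$ when $T$ is far enough to the left. Therefore:
\begin{equation}\label{eq:bounded}
\text{for }T,Z\in\cP,\ \dim\fr(\tau^jT,Z)\text{ is bounded for }j\ge0 .
\end{equation}

Let $M'$ be the sum of the modules on a section of $\cC'$ which contains no predecessor of $X[1]$. Then $\fu(X,M')\neq0$. Let $a\colon X\to Q=(M')^m$ be given by a basis of $\fr(X,M')$, and form a triangle
\[
N\xrightarrow{\iota}X\xrightarrow{a}Q\xrightarrow{\partial}N[1].
\]
Write $N=X'\oplus N'$, where $X'$ collects the summands which precede $X$. Let $\alpha=\iota|_{X'}$, and let $\varepsilon\colon N\to X'$ be the projection. Note that $\iota|_{N'}\in\fr$.

We claim that $\alpha$ is an epimorphism in $\oT$. By \eqref{eq:bounded}, the cokernel of $\oT(\tau^jM,\alpha)$ has bounded dimension for $j\ge0$. Suppose that $f\colon X\to Z$, with $Z\in\cC$, is nonzero in $\oT$, while $f\alpha\in\fr$. Then $\oT(M,\tau^{-j}f)$ has bounded rank. However, by Lemma \ref{lem:H}, for large $j$ its image is a nonzero postprojective quotient of $\oT(M,\tau^{-j}X)$. The dimension of such a quotient tends to infinity with $j$. This proves the claim. By \eqref{eq:t}, it follows that $\ft(T,\alpha)$ is surjective for all $T$.

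Since $a\alpha=0$, the morphism $\fu(\alpha,-)$ vanishes on $M'$, hence on $\cC'$. By duality $\fu(-,\bS\alpha)$ vanishes on $\cC'$. Applying $\tau^{-1}$, so does $\fu(-,\alpha[1])$. The map $b=\varepsilon[1]\partial\colon Q\to X'[1]$ lies in $\fr$, by the choice of $M'$. Hence $\alpha[1]b\in\ft$, and therefore $\alpha[1]b=\alpha[1]b_0$ for some $b_0\in\ft(Q,X'[1])$.

By Lemma \ref{lem:mesh}(ii), $b_0=fb_1$ with $f$ radical and $b_1\in\ft$. As $b_1a=0$, the map $b_1$ factors through $\partial$. Thus $b_0=\psi[1]\partial$ for a radical map $\psi\colon N\to X'$. Now $\alpha(\varepsilon-\psi)$ annihilates $\partial[-1]$, so
\[
\alpha(\varepsilon-\psi)=\phi\iota\quad\text{for some }\phi\colon X\to X.
\]
The restriction $\theta$ of $\varepsilon-\psi$ to $X'$ is invertible, and $\phi\alpha=\alpha\theta$ with $\alpha\ne0$. Hence $\phi$ is not nilpotent, so it is invertible.

It follows that $\iota$ vanishes on the complement $\Ker(\varepsilon-\psi)$ of $X'$. Splitting off this complement, we obtain a triangle
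\[
X'\xrightarrow{\alpha}X\xrightarrow{a'}Q'\xrightarrow{b'}X'[1]
\]
with $0\ne Q'\in\add M'$ and $a',b'\in\fr$. Consequently
\[
\dim\cT(\tau^jM',Q')\le\dim\fr(\tau^jM',Q')+\dim\fr(\tau^jM',X'[1]).
\]
The right side is bounded by \eqref{eq:bounded}. The left side tends to infinity by Lemma \ref{lem:H}. This contradiction completes the proof.
\end{proof}

\section{Algebras of infinite representation type}

We keep the notation of the previous section. Let $\Theta\subseteq\cD$ be a section. Call a module \emph{$\Theta$-small} if its dimension is less than both $\dim Z$ and $\dim Z[1]$ for every successor $Z$ of $\Theta$. By Lemma \ref{lem:H}, a given module is small for all sections far enough to the right.

\begin{lemma}\label{lem:approx}
Let $L$ be the sum of the modules on a section $\Theta\subseteq\cD$. Let $a\colon X_0\to Y$ be an epimorphism, with $X_0\in\add L$ and $Y$ a $\Theta$-small module.
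\begin{enumerate}[\upshape (i)]
\item $\Ker a=X_1\oplus N'$, where $X_1\in\add L$ and the sequence
\[
0\to\oT(L,X_1)\to\oT(L,X_0)\to\cT(L,Y)
\]
is exact.
\item If $a$ is a right $\add L$-approximation, then $N'=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $Y$ is small, $\cT(L,Y)=\fr(L,Y)$. By Proposition \ref{prop:key} and \eqref{eq:t}, this is a module over the hereditary algebra $\oT(L,L)$. So there is a map $\alpha\colon X_1\to X_0$ in $\add L$ which gives the displayed sequence. In $\cT$ we have $\alpha=\iota\alpha'$, where $\iota\colon N=\Ker a\to X_0$ is the inclusion. We show that $\alpha'$ is a split monomorphism.

Otherwise, there is a split monomorphism $k\colon X\to X_1$, with $X$ indecomposable, such that $\alpha'k$ is radical. Then $\alpha'k=fp$, where $p\colon X\to E$ is minimal left almost split. On the summands of $E$ in $\Theta$, the map $\iota f$ factors through $\alpha$ modulo $\fr$, since $a\iota f=0$. On the remaining summands, which lie in $\tau^{-1}\Theta$, it belongs to $\fr$. Hence $\alpha k=\alpha f'p$ in $\oT$ for some $f'$. Since $\oT(L,\alpha)$ is injective, $k$ is radical, a contradiction.

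(ii) Put $\chi(T,X)=h(T,X)-h(X,\tau T)$. By Lemma \ref{lem:mesh}(i), the failures of additivity of the two terms cancel, so $\chi(-,X)$ is additive on all meshes of $\cC$. Since $Y$ is small, $\dim\cT(-,Y)$ is additive on the meshes starting at successors of $\Theta$. The equality
\[
\dim\cT(T,Y)=\chi(T,X_0)-\chi(T,X_1)
\]
holds for $T\in\Theta$, hence for all successors $T$ of $\Theta$. For $T=M_i$ with $i$ large, Serre duality now gives
\[
\dim\cT(Y,T[1])=\dim\cT(\tau^{-1}T,Y)=h(X_1,T)-h(X_0,T).
\]
For such $T$, Proposition \ref{prop:key} gives $\fr(L,T)=0=\fr(L,T[1])$. Since $a\in\fr$, we obtain an exact sequence
\[
0\to\cT(X_0,T)\to\cT(N,T)\to\cT(Y,T[1])\to0 .
\]
Thus $\dim\cT(N,T)=h(X_1,T)$, and $\cT(N',T)=0$. But $N'\subseteq X_0$ is cogenerated by $T$. Hence $N'=0$.
\end{proof}

For $X\in\cD$, let $t_jX$ be the sum of the images of all maps $M_j\to X$. It contains the image of every map in $\rad_A^\infty(X',X)$ with $X'\in\cD$. It is $\tau^{-j}\Delta$-small for large $j$.

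\begin{proposition}\label{prop:notinv}
If $\Omega\cC\ne\cC$, then $\Delta$ is a hereditary almost right regular stable slice.
\end{proposition}

\begin{proof}
Let $X\in\Delta$ and $Y=t_jX$ with $j$ large. Lemma \ref{lem:approx} gives a triangle $X_1\to X_0\to Y\to X_1[1]$ with $X_0,X_1\in\add M_j$. Let $i$ be large. Then $\fr(X_0,M_i)=0$. Since $\cC[1]\ne\cC$, we also have $\cT(X_1[1],M_i)=\fr(X_1[1],M_i)=0$. Hence $\cT(Y,M_i)=0$.

As $Y$ is cogenerated by $M_i$, we get $Y=0$. Therefore $\rad_A^\infty(M,M)=0$, and $\End_A(M)=\oT(M,M)$. Lemma \ref{lem:H} shows that $\Delta$ is hereditary, and $\Delta$ contains no radical of a projective module.
\end{proof}

For the rest of this section we assume that $\Omega\cC=\cC$. Then $\Omega$, $\bS$ and $\nu=\tau[2]$ act on $\cC$. They commute with $\tau$, so they send sections far to the right to sections far to the right.

\begin{lemma}\label{lem:nohered}
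No section of $\cC$ is hereditary.
\end{lemma}

\begin{proof}
Suppose that $\Theta$ is hereditary, and let $L$ be the sum of its modules. By Lemma \ref{lem:H} and comparison of dimensions, the surjection $\End_A(L)\to\oT(L,L)$ is bijective. Thus $\ft(L,L)=0$, and $\oT(L,\bS L)=0$ by \eqref{eq:t}. By Lemma \ref{lem:H}, this means that $\bS\Theta\le\tau\Theta$.

Hence $\Theta[1]\le\Theta$ and $\nu\Theta\le\tau\Theta$, so $\nu^{-j}\Theta\ge\tau^{-j}\Theta$ for $j\geq0$. This contradicts Lemma \ref{lem:H}, because $\nu$ preserves dimensions.
\end{proof}

All sections contained in $\cD$ have the same annihilator $I$. Since $\nu$ is the twist by a Nakayama automorphism of $A$, the ideal $I$ is invariant under this automorphism. Hence $l_A(I)=r_A(I)$. Denote this ideal by $J$, so that $l_A(J)=r_A(J)=I$.

For a projective module $P$, the largest submodule annihilated by $I$ is $PJ$. It is an injective $A/I$-module, so it is generated by each $M_j$, $j\ge0$. In particular, $XJ\subseteq t_jX$ for $X\in\cD$.

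\begin{lemma}\label{lem:trace}
If $X\in\cD$ and $j$ is large, then $(t_jX)J=0$.
\end{lemma}

\begin{proof}
Put $Y=t_jX$. Take $j$ so large that $Y$ is small, $\bS M_j\in\add\cD$, and $\bS S\notin\cD_j$ for all simple modules $S$. Lemma \ref{lem:approx} gives an exact sequence
\[
0\to X_1\xrightarrow{\alpha}X_0\xrightarrow{a}Y\to0,\qquad X_0,X_1\in\add M_j.
\]
Embed $Y$ in a sum of copies of $M_i$, with $i$ large. The composite of $a$ with this embedding is zero in $\cT$, since $\fr(X_0,M_i)=0$. It therefore kills all simple submodules, and $\soc X_0\subseteq X_1$.

Let $q\colon Y\to Y'$ be an epimorphism. Write $\Ker(qa)=X_1'\oplus N'$ as in Lemma \ref{lem:approx}(i), with inclusion $\alpha'\colon X_1'\to X_0$. Since $qa\alpha=0$, we have $\alpha=\alpha'k+f$, where the stable class of $f$ lies in $\fr=\ft$. Now $\ft(S,X_0)=0$ for every simple $S$, so $f$ kills $\soc X_1$. Thus $\soc X_0\subseteq X_1'$, and $N'=0$.

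In the resulting triangle, the map $\cT(M_j,Y')\to\cT(M_j,X_1'[1])$ has image in $\fr(M_j,X_1'[1])$, which is zero by Proposition \ref{prop:key}. It follows that $\cT(M_j,q)$ is surjective. By Serre duality, $\cT(q,\bS M_j)$ is injective.

Apply this to the image $Y'$ of a nonzero map $Y\to\bS M_j$. The inclusion of $Y'$ is nonzero in $\cT$, hence so is the given map. Therefore every map from the injective envelope $Q$ of $Y$ to $\bS M_j$ vanishes on $Y$. Since $Q$ is projective and $\bS M_j$ has annihilator $I$, this says that $Y\subseteq QI$. Hence $YJ=0$.
\end{proof}

Put $C=A/J$, and write $\ann_XJ=\{x\in X:xJ=0\}$.

\begin{lemma}\label{lem:J}
Let $j$ be large, let $X\in\cD_j$, and let $P$ be the projective cover of $X$.
\begin{enumerate}[\upshape (i)]
\item Every simple $A$-module is a quotient of $M_j$.
\item $X/XJ\cong P/PJ$ is a projective $C$-module, and $0\ne XJ=\ann_XJ$.
\item $I=J^2$ and $(\Omega X)J=PJ^2$.
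\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a simple module $S$, the function $\dim\Hom_A(-,S)$ is additive far to the right. So it vanishes either on all sections there or on none. Let $\mathcal S$ be the nonempty set of simple modules for which it does not vanish.

For $S\in\mathcal S$, Lemma \ref{lem:approx} gives an exact sequence $0\to X_1\to X_0\to S\to0$ with $X_0,X_1\in\add M_j$. If $S'$ is simple and $\Ext_A^1(S,S')\ne0$, then $\Hom_A(X_1\oplus\Omega X_0,S')\ne0$. Hence $S'\in\mathcal S$. The quiver of an indecomposable self-injective algebra is strongly connected, so $\mathcal S$ contains all simple modules.

(ii) Since $\Omega X\in\cD$, we have $\Omega X\subseteq PJ$, and so $X/XJ\cong P/PJ$. As $\dim X>\dim A$ for large $j$, it follows that $XJ\ne0$. In particular, no module in $\cD_j$ is a $C$-module. Lemma \ref{lem:trace} gives $XJ\subseteq\ann_XJ$.

By (i), $M_i/M_iJ$ is a projective generator of $\mod C$ for large $i$, so $M_i$ generates $\ann_XJ$. For large $i$, each map $M_i\to X$ lies in $\ft$, while $X\to X/XJ$ lies in $\fr$. Their composite therefore factors through a projective module $P'$. The image of $M_i$ in $P'$ is contained in $P'J$, so the composite is zero. Thus $\ann_XJ\subseteq XJ$.

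(iii) By Lemma \ref{lem:trace}, $J^2\subseteq I$. We have $PI\subseteq\Omega X$, so (ii) applied to $\Omega X$ gives
\[
PI\subseteq\ann_{\Omega X}J=(\Omega X)J\subseteq PJ^2\subseteq PI .
\]
By (i), every indecomposable projective module occurs as a summand of such a module $P$.
\end{proof}

\begin{proposition}\label{prop:inv}
The algebra $B=\left[\begin{smallmatrix}C&J/J^2\\0&C\end{smallmatrix}\right]$ is tilted, and $n=2s$, where $s$ is the number of simple $A$-modules. Moreover $J^3=0$, and the covering category for the $J$-adic filtration of $A$ is $\wB$.
\end{proposition}

\begin{proof}
For a module $Y$ with $YJ^2=0$, the pair $\Phi Y=(Y/YJ,YJ)$ is a $B$-module. This is the analogue of the separated quiver functor \cite[Section X.2]{ARS}. We show that $\Phi M_j$ is a tilting module for large $j$.

Let $X,X'\in\add M_j$, and let $P$ be the projective cover of $X$. By Lemma \ref{lem:J}, the sequence
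\[
0\to(0,\Omega X/(\Omega X)J)\to(P/PJ,PJ/PJ^2)\to\Phi X\to0
\]
is a projective resolution. Hence $\Hom_B(\Phi X,\Phi X')$ and $\Ext_B^1(\Phi X,\Phi X')$ are the kernel and the cokernel of the restriction map
\[
\Hom_A(P,X')/\Hom_A(P,X'J)\longrightarrow\Hom_A(\Omega X,X'J).
\]

A map $\Omega X\to X'J\subseteq X'$ factors through a $C$-module. So its stable class lies in $\fr(\Omega X,X')$, which is zero by Proposition \ref{prop:key}. The map therefore extends to $P$, and the cokernel vanishes.

The kernel is $\Hom_A(X,X')/\Hom_A(X,X'J)$. Here $\Hom_A(X,X'J)=\rad_A^\infty(X,X')$. Indeed, $\subseteq$ holds because $\cD_j$ contains no $C$-module, and $\supseteq$ follows from Lemmas \ref{lem:trace} and \ref{lem:J}(ii). Thus $\Phi M_j$ is a partial tilting module with $n$ nonisomorphic indecomposable summands, and its endomorphism algebra is the hereditary algebra $\oT(M_j,M_j)$.

It remains to see that these summands span $K_0(B)$. For a simple $A$-module $S$, take $0\to X_1\to X_0\to S\to0$ with $X_0,X_1\in\add M_j$. Then $\ann_{X_0}J=X_0J\subseteq X_1$, so $X_0J=X_1J$. Hence $[\Phi X_0]-[\Phi X_1]=[(S,0)]$.

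Next take such a sequence with $X_0,X_1\in\add\Omega M_j$. As $\soc X_0\subseteq X_0J\subseteq X_1$, the two modules have the same injective envelope. We obtain an exact sequence $0\to S\to X_1[1]\to X_0[1]\to0$ whose last two terms lie in $\add M_j$. Here $S\subseteq X_1[1]J$, by Lemma \ref{lem:J}(ii). Hence $[\Phi(X_1[1])]-[\Phi(X_0[1])]=[(0,S)]$.

Since $J\subseteq\rad A$, the algebra $B$ has $2s$ simple modules. It follows that $n=2s$, that $\Phi M_j$ is a tilting module, and that $B$ is tilted.

Finally, $J$ and $J^2$ are the annihilators of each other on both sides. So $J^3=0$, and a Frobenius form of $A$ induces perfect pairings $\gr_iA\times\gr_{2-i}A\to K$. The covering category is therefore self-injective, and its Nakayama automorphism moves degrees by $2$. Apply Lemma \ref{lem:rep} to the objects in two consecutive degrees.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

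Consider the additional statement
\begin{itemize}
\item[($*$)] $\Gamma_A$ has a hereditary almost right regular stable slice.
\end{itemize}
It is equivalent to (iii) by \cite[Theorem 1.1]{SY12}. It implies (i) trivially, and (ii) by Theorem \ref{th:SY}(ii).

Assume (i) or (ii). If $A$ is representation-finite, then ($*$) holds by Proposition \ref{prop:finite}. Otherwise, let $\cC$ be the component containing the slice. We have $\Omega\cC\ne\cC$, by Lemma \ref{lem:nohered} in case (i) and by Proposition \ref{prop:inv} in case (ii). Then ($*$) holds by Proposition \ref{prop:notinv}.

We now derive (iv) from ($*$). Let $I$, $B$, $e$ and $n$ be as in Theorem \ref{th:SY}(ii), so that $n\le s$.

Suppose first that $n<s$, and let $\varphi$ be as in Theorem \ref{th:SY}(i). It is not rigid, since otherwise the orbit algebra would have $n$ simple modules. A fixed point of the Nakayama permutation would give $\nu_{\wB}x=(\varphi\nu_{\wB})^kx$ for some object $x$ and some $k$. Comparing levels gives $k=1$, so $\varphi$ would fix an object. As the quiver of $\wB$ is connected and locally finite, all orbits of $\varphi$ would be finite. Being positive, $\varphi$ would then be rigid. So there is no fixed point, and Theorem \ref{th:SY}(i) gives the first alternative of (iv).

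Suppose next that $n=s$. Then $e=1$ and $r_A(I)=I$. Thus $I^2=0$, and $l_A(I)=I$ by comparison of dimensions. A Frobenius form of $A$ now identifies $I$ with $D(B)_\sigma$, where $\sigma$ is induced by the Nakayama automorphism. This is the second alternative.

Conversely, let $A$ be a Hochschild extension of a tilted algebra $B$ by $I=D(B)_\sigma$. Then $r_A(I)=I$, because $D(B)$ is faithful. So (iv) implies (iii), by Theorem \ref{th:SY}(i).

We turn to the last assertions. If $B$ is tilted, the endomorphism algebras of the objects of $\wB$ are division algebras, and they provide a complement to the radical of any orbit algebra $\wB/G$. So these orbit algebras split over their radicals.

For the converse, we only need to treat a Hochschild extension $A$ of $B$ by $I=D(B)_\sigma$ which splits over its radical. We may assume that $\sigma$ permutes the idempotents $e_i$ of $B$. Hochschild cohomology may be computed relative to the separable subalgebra $\prod_iKe_i$, with cochains
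\[
e_{i_0}Be_{i_1}\otimes\dots\otimes e_{i_{k-1}}Be_{i_k}\longrightarrow e_{i_0}Ie_{i_k}\cong D(\sigma(e_{i_k})Be_{i_0}).
\]
The nonzero spaces $e_iBe_j$ generate a partial order on the vertices, and $\sigma$ preserves it. A nonzero cochain requires $\sigma(i_k)\le i_0\le\dots\le i_k$. Since the poset is finite, all these vertices are then equal. Hence restriction gives an isomorphism
\[
H^2(B,I)\cong\prod_iH^2(e_iBe_i,e_iIe_i).
\]
The components of the class of $A$ are the classes of the extensions $e_iAe_i\to e_iBe_i$. These vanish, since $A$ splits over its radical. So $A\to B$ has a section, and Theorem \ref{th:SY}(i) applies.

If $K$ is perfect, every algebra splits over its radical, by Wedderburn's principal theorem. If $K$ is imperfect of characteristic $p$, choose $c\in K\setminus K^p$ and put $f=x^p-c$. The algebra $K[x]/(f^2)$ satisfies (ii). Every lifting of the residue class of $x$ has $p$-th power $c+f\ne c$, so this algebra does not split over its radical. \qed

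\section{Proof of Theorem \ref{th:general}}

Assume (i). If $A$ is representation-finite, then (ii) follows from Lemma \ref{lem:dynkin}. Let $A$ be representation-infinite, and let $\cC$ be the given component. If $\Omega\cC=\cC$, we apply Proposition \ref{prop:inv}.

If $\Omega\cC\neq\cC$, then $n\le s$ by Proposition \ref{prop:notinv} and Theorem \ref{th:SY}(ii), and $A$ is described by Theorem \ref{th:main}(iv). For a Hochschild extension by $I$, we use the filtration $A\supset I\supset0$ and Lemma \ref{lem:rep}. For $A=\wB/(g)$ with $g=\varphi\nu_{\wB}$, give an object $x$ as degree the largest $k$ such that $g^{-k}x$ has nonnegative level. This defines a nonnegative grading of $A$ with covering category $\wB$. We have proved (ii) and the final assertion of the theorem.

Now assume (ii). Below, $N$ and $N'$ are indecomposable nonprojective graded $\gr A$-modules. Shifts are normalized so that $\Hom(N,N'\sh i)$ consists of the maps raising degrees by $i$. The graded stable category is a product of copies of $D^b(\mod H)$, with $H$ hereditary. Let $\preceq$ be the preorder generated by the nonzero stable morphisms and the relations $N\preceq N[1]$. Every nonzero homomorphism $N\to N'$ gives $N\preceq N'$, through a summand of its image.

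\begin{lemma}\label{lem:vanish}
Let $i>0$.
\begin{enumerate}[\upshape (i)]
\item If $N'\preceq N$, then $\Hom(N,N'\sh{-i})=0$.
\item If $\tau N\preceq N'$, then $\Ext^k(N,N'\sh i)=0$ for all $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $N\sh i\preceq N$ never holds. Let $S$ be a simple submodule of $N$. The Nakayama automorphism acts freely on $\wB$, so $\nu^cS\cong S\sh d$ for some $c,d>0$. If $N\sh i\preceq N$, then
\[
\nu^{cim}S\cong S\sh{dim}\preceq N\sh{dim}\preceq N\qquad\text{for all }m\geq1.
\]
Each indecomposable object of $D^b(\mod H)$ is $W[k]$ for an $H$-module $W$. The integer $k$ does not decrease along $\preceq$, and it increases under $\nu=\tau[2]$. This is a contradiction.

Statement (i) follows at once. In (ii), the group is dual to the stable homomorphism space from $N'\sh i[k-1]$ to $\tau N$. If it were nonzero, we would get $N'\sh i\preceq\tau N\preceq N'$.
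\end{proof}

We use two standard facts about $A$-modules with a finite filtration compatible with that of $A$.

First, a graded module $N$ is of the form $\gr Y$ if $\Ext^2(N,N\sh i)=0$ for all $i>0$. Indeed, identify $A$ with $\gr A$ as a vector space, and seek an action $\rho_0+\rho_1+\cdots$ of $A$ on $N$, where $\rho_i$ raises degrees by a further $i$. The obstruction to constructing $\rho_i$ lies in $\Ext^2(N,N\sh i)$. By Lemma \ref{lem:vanish}(ii), every $N$ as above thus has a lifting $L(N)$.

Second, a minimal graded projective resolution of $\gr Y$ lifts to a filtered minimal projective resolution $P_\bullet$ of $Y$. The filtered complex $\Hom_A(P_\bullet,Y')$ gives a spectral sequence from the groups $\Ext^*(\gr Y,\gr Y'\sh i)$ to $\Ext_A^*(Y,Y')$, whose differentials increase $i$. Write $F^i$ for the induced filtration of the limit. In particular, if $\Ext^1(\gr Y,\gr Y'\sh i)=0$ for all $i>0$, then every isomorphism $\gr Y\to\gr Y'$ lifts. So $L(N)$ is unique up to isomorphism.

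Let $\mathcal K$ be the component of the graded stable Auslander--Reiten quiver which corresponds to the component of $D^b(\mod H)$ containing $H$. It has finitely many $\tau$-orbits. Let $N\in\mathcal K$ and $Y=L(N)$.

By Lemma \ref{lem:vanish}(i), all endomorphisms of $Y$ preserve its filtration, so $\End_A(Y)$ is local. The module $Y$ is not projective, since $P_\bullet$ is minimal. As $\gr A$ is self-injective, the complex $\gr\Hom_A(P_\bullet,A)$ is exact in positive degrees. Hence $\gr\Tr Y\cong\Tr N$, and $\tau Y\cong L(\tau N)$.

Lemma \ref{lem:vanish} and the spectral sequence now give
\[
F^1\Ext_A^1(Y,\tau Y)=0,\qquad F^0\Ext_A^1(Y,\tau Y)\cong\Ext^1(N,\tau N)\ne0 .
\]
The latter is an $\End_A(Y)$-submodule of $\Ext_A^1(Y,\tau Y)$, so it contains the class of an almost split sequence $0\to\tau Y\to Z\to Y\to0$. Thus $Z$ has a filtration for which $0\to\tau N\to\gr Z\to N\to0$ is exact and nonsplit. This graded sequence is almost split, because the stable endomorphism ring of $N$ is a division ring.

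Any two nonprojective indecomposable summands $E,E'$ of $\gr Z$ satisfy $\tau E\preceq\tau N\preceq E'$. By Lemma \ref{lem:vanish}(ii) and the lifting of isomorphisms, $Z$ is the direct sum of the modules $L(E)$ and a projective module. So the modules $L(N)$, $N\in\mathcal K$, form a set closed under $\tau^{\pm1}$ and under predecessors in $\Gamma_A^s$. It contains a component and has finitely many $\tau$-orbits. This proves (i). \qed

\medskip

We close with the examples announced in the introduction. Let $K$ be imperfect, and let $f=x^p-c$ be as in the previous section. If $A$ is socle equivalent to some $\wB/G$ with $B$ tilted, then $A/\soc A$ splits over its radical.

\begin{example}\label{ex:1}
Let $s\ge2$. Let $\Lambda$ be the ring of $s\times s$ matrices over the localization $K[x]_{(f)}$ whose entries below the diagonal are divisible by $f$. Then $A=\Lambda/\rad^{s+2}\Lambda$ is a self-injective Nakayama algebra with $s$ simple modules, and $\Gamma_A^s=\bZ\mathbb A_{s+1}/(\tau^s)$. A section with alternating orientation gives a stable slice with $s+1$ vertices.

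For a primitive idempotent $e$ we have $e(A/\soc A)e\cong K[x]/(f^2)$. So $A/\soc A$ does not split over its radical, and $A$ is not socle equivalent to an orbit algebra of a tilted algebra.
\end{example}

\begin{example}\label{ex:2}
Let $A=K[x,y]/(f^2,y^2)$, with simple module $S$. The almost split sequence
\[
0\to\rad A\to A\oplus S^2\to A/\soc A\to0
\]
shows that the modules $\Omega^iS$, $i\in\bZ$, form a component of $\Gamma_A^s$. Their lengths are $2|i|+1$, so $A$ is representation-infinite. The component has a stable slice with two vertices.

The algebra $A/\soc A$ maps onto $K[x]/(f^2)$, so it does not split over its radical. Again, $A$ is not socle equivalent to an orbit algebra of a tilted algebra. In Theorem \ref{th:general} we have $n=2s=2$ and $J=\rad A$, and $B$ is the Kronecker algebra over the field $K[x]/(f)$.
\end{example}

\end{document}
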